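\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\MP}{{\mathcal M}_d(P)}
\newcommand{\MG}{{\mathcal M}_d(G)}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Multichains and chordal comparability graphs]{A short proof of the Gr\"obner basis characterization of chordal comparability graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ohsugi and Hibi proved that the toric ideal of the multichains of a poset has a quadratic Gr\"obner basis exactly when the comparability graph of the poset is chordal.
We give a short and self-contained proof.
One exchange of elements between two multichains replaces the original case analysis, and no theorem on chordal or strongly chordal graphs is assumed.
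\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a field and let ${\mathcal M}$ be a set of monomials of the same degree in $K[x_1,\ldots,x_n]$.
The {\em toric ideal} $I_{\mathcal M}$ is the kernel of the homomorphism
$$
\pi : K[\,y_C : C \in {\mathcal M}\,] \longrightarrow K[x_1,\ldots,x_n],
\qquad \pi(y_C) = C .
$$
A general reference is \cite{Sturmfels}.
One wants to know whether $I_{\mathcal M}$ is generated by quadratic binomials and, more strongly, whether it has a quadratic Gr\"obner basis for some monomial order.
Koszulness of the quotient ring lies between these two properties.
They have been investigated, for instance, for distributive lattices \cite{Hibi}, for edge rings \cite{OHquad}, and for algebras of Veronese type \cite[Chapter 14]{Sturmfels}.

This paper concerns the following family.
Let $P$ be a finite nonempty poset, whose elements we treat as variables, and let $d \ge 2$.
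Write $\MP$ for the set of monomials $a_1 \cdots a_d$ with $a_1 \le \cdots \le a_d$ in $P$, and call these monomials {\em multichains}.
For example, if $P$ has the maximal chains $a<b$ and $a<c$, then
${\mathcal M}_2(P) = \{a^2, ab, b^2, ac, c^2\}$.
The {\em comparability graph} $G_P$ joins two distinct elements of $P$ when they are comparable, and a graph is {\em chordal} if it has no induced cycle of length at least $4$.
Ohsugi and Hibi \cite[Theorem 1.2]{OH} showed that, for $I_{\MP}$, each of the two properties above is equivalent to the chordality of $G_P$.

Their proof is the only earlier one that we know.
It quotes the theorem that a chordal comparability graph has a strong perfect elimination ordering (see \cite{Farber}).
It then excludes elements of degree at least $3$ from a reduced Gr\"obner basis by a case analysis in which four different quadratic binomials are constructed.
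The proof below simplifies both steps.
\begin{enumerate}
\item
We need only a simple vertex in the sense of Farber \cite{Farber}, and we find one directly by a minimal choice (Lemmas \ref{triangle} and \ref{simple}).
\item
We show that a standard monomial is recovered greedily from its image under $\pi$.
This takes one exchange and no case distinction.
\end{enumerate}
The division algorithm is the only outside fact used.

Several ideas come from earlier work.
From \cite{OH} we keep the use of a reverse lexicographic order built on an elimination ordering, and the obstruction in Lemma \ref{rigid}.
Our exchange is the one that occurs in the last case of the proof in \cite{OH}; the point is that it alone suffices.
Proving a Gr\"obner basis property by identifying the unique standard monomial with a given image is a common method; see \cite[Chapter 14]{Sturmfels} and \cite{DFMSS, DJ}.
The statement of Lemma \ref{simple} is known \cite{Farber}, and Borie and Spinrad \cite{BS} construct the resulting elimination orderings in linear time.
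Our proof of that lemma includes Dirac's argument that minimal separators of chordal graphs are cliques \cite{Dirac}, and its preference for a largest neighborhood resembles the graph searches of \cite{BS, HM}.

The paper has two sections.
Section 1 contains the complete proof of the characterization (Theorem \ref{main}).
Section 2, on which Section 1 does not depend, gives an example and extends the characterization of strongly chordal graphs in \cite[Theorem 2.2]{OH} from $d=2$ to every $d \ge 2$ (Theorem \ref{graphs}).

\section{A proof of the characterization}

We begin with a form of \cite[Lemma 1.1]{OH}.
A {\em factorization} of a monomial is a way of writing it as a product of members of ${\mathcal M}$, the order of the factors being ignored.

\begin{Lemma}
\label{rigid}
Suppose that a product of members of ${\mathcal M}$ has a second factorization, while the product of any two of its factors has only one.
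Then quadratic binomials do not generate $I_{\mathcal M}$.
\end{Lemma}

\begin{proof}
Let the product be $C_1 \cdots C_r$.
Then $y_{C_1} \cdots y_{C_r}$ is a term of a nonzero binomial in $I_{\mathcal M}$.
If this binomial is a combination of quadratic binomials in $I_{\mathcal M}$, then one of these has a term $y_{C_i} y_{C_j}$ with $i<j$.
Its other term gives a second factorization of $C_i C_j$.
\end{proof}

For a vertex $v$ of a graph, let $N[v]$ consist of $v$ and its neighbors.
Two vertices $a$ and $b$ are {\em compatible} if $N[a] \subseteq N[b]$ or $N[b] \subseteq N[a]$.
A set of pairwise compatible vertices is called {\em nested}.
A nested set is a clique, because $N[a] \subseteq N[b]$ implies $a \in N[b]$.
A vertex $v$ is {\em simple} if $N[v]$ is nested.

\begin{Lemma}
\label{triangle}
If $G_P$ is chordal, then each of its triangles has two compatible vertices.
\end{Lemma}

\begin{proof}
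Let $a<b<c$, and suppose that there are $p \in N[b] \setminus N[a]$ and $q \in N[b] \setminus N[c]$.
Transitivity forces $p<b<q$.
Then $(a,c,p,q)$ is an induced cycle of length $4$.
Hence $N[b] \subseteq N[a]$ or $N[b] \subseteq N[c]$.
\end{proof}

\begin{Lemma}
\label{simple}
If $G_P$ is chordal, then it has a simple vertex.
\end{Lemma}

\begin{proof}
For $M \subseteq P$, let $\partial M$ be the set of vertices outside $M$ that have a neighbor in $M$.
Choose a smallest nonempty $M$ such that $\partial M$ is nested; this is possible since $\partial P = \emptyset$.
Put $A = \{ k \in \partial M : M \subseteq N[k] \}$.
As $\partial M$ is a clique,
\begin{equation}
\label{dominate}
N[z] \subseteq M \cup \partial M \subseteq N[k]
\qquad (z \in M,\ k \in A).
\end{equation}
If $M = \{v\}$, then $A = \partial M$, and $v$ is simple by (\ref{dominate}).
So suppose that $|M| \ge 2$.

For each $z \in M$ we have $\partial (M \setminus \{z\}) \subseteq \partial M \cup \{z\}$.
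By minimality, $z$ is incompatible with some $k \in \partial M$, and $k \notin A$ by (\ref{dominate}).
Thus the nested set $\partial M \setminus A$ is nonempty.
Take $w$ in it with $N[w]$ largest.
Since $N[k] \subseteq N[w]$ for the vertex $k$ just found,
\begin{equation}
\label{notinside}
N[w] \not\subseteq N[z] \qquad (z \in M).
\end{equation}

As $w \notin A$, we can choose a connected component $M'$ of $M \setminus N[w]$.
It is smaller than $M$, because $w$ has a neighbor in $M$.
By the choice of $w$, no vertex of $\partial M \setminus A$ has a neighbor in $M'$.
Therefore
$$
\partial M' \subseteq A \cup B, \qquad \mbox{where } B = M \cap \partial M' \subseteq N[w].
$$
Any two distinct vertices $b, b' \in B$ are adjacent.
Otherwise $w$ and a shortest path from $b$ to $b'$ with all inner vertices in $M'$ would form an induced cycle of length at least $4$.
Neither $b$ nor $b'$ is compatible with $w$, by (\ref{notinside}) and because each has a neighbor in $M'$, outside $N[w]$.
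So Lemma \ref{triangle}, applied to $\{w,b,b'\}$, shows that $b$ and $b'$ are compatible.
Together with (\ref{dominate}), this makes $A \cup B$ nested.
Hence $\partial M'$ is nested, contrary to the choice of $M$.
\end{proof}

Next we define the monomial order, assuming that $G_P$ is chordal.
The comparability graph of a subposet is again chordal.
By Lemma \ref{simple}, we can therefore label $P = \{x_1, \ldots, x_n\}$ so that each $x_i$ is simple in the graph induced on $\{x_i, \ldots, x_n\}$.
Write $N_i[\,\cdot\,]$ for neighborhoods in this graph.
On the clique $N_i[x_i]$, fix a linear order $\prec_i$ that begins with $x_i$ and satisfies
\begin{equation}
\label{order}
a \prec_i b \quad \Longrightarrow \quad N_i[a] \subseteq N_i[b].
\end{equation}
The {\em type} of a multichain $C$ is the least $i$ such that $x_i$ divides $C$.
All elements of $C$ then lie in $N_i[x_i]$, and we list them, with multiplicity, in increasing order for $\prec_i$.
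Order the variables $y_C$ by increasing type and, within one type, lexicographically by these lists.
Let $<_{\rm rev}$ be the resulting reverse lexicographic order.
Recall that $u' <_{\rm rev} u$ whenever $u$ and $u'$ have the same degree and $u'$ contains a variable smaller than all variables of $u$.

We can now prove the theorem of Ohsugi and Hibi.

\begin{Theorem}[{\cite[Theorem 1.2]{OH}}]
\label{main}
For a finite poset $P$, the following are equivalent:
\begin{itemize}
\item[{\rm (i)}] $G_P$ is chordal;
\item[{\rm (ii)}] for some $d \ge 2$, quadratic binomials generate $I_{\MP}$;
\item[{\rm (iii)}] for some $d \ge 2$, there is a quadratic Gr\"obner basis of $I_{\MP}$;
\item[{\rm (iv)}] for every $d \ge 2$, quadratic binomials generate $I_{\MP}$;
\item[{\rm (v)}] for every $d \ge 2$, there is a quadratic Gr\"obner basis of $I_{\MP}$.
\end{itemize}
\end{Theorem}

\begin{proof}
Condition (v) implies (iii) and (iv), and each of these implies (ii).
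Two implications remain.

\smallskip
{\bf (ii) $\Longrightarrow$ (i)}
Suppose that $(z_0, z_1, \ldots, z_r)$ is an induced cycle with $r \ge 3$.
Put $C_0 = z_0^d$ and $C_i = z_i^{d-1} z_{i+1}$ for $1 \le i < r$.
The product of these multichains has the second factorization
$$
C_0 C_1 \cdots C_{r-1}
= (z_0 z_1^{d-1}) (z_2^d) \cdots (z_{r-1}^d) (z_0^{d-1} z_r).
$$
Consider any factorization of $C_i C_j$, where $i<j$.
If $i=0$, then $C_j$ has an element incomparable with $z_0$.
A factor containing this element avoids $z_0$, so it equals $C_j$.
If $i \ge 1$, then $z_i$ and $z_{j+1}$ are incomparable, so all $d-1$ copies of $z_i$ lie in the same factor.
Its remaining element is adjacent to $z_i$ and divides $C_iC_j$, so it is $z_{i+1}$, and this factor equals $C_i$.
Thus $C_iC_j$ has only one factorization, and (ii) fails by Lemma \ref{rigid}.

\smallskip
{\bf (i) $\Longrightarrow$ (v)}
Let ${\mathcal G} \subseteq I_{\MP}$ be the set of nonzero binomials
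\begin{equation}
\label{exchange}
y_C \, y_D - y_{Ca/b} \, y_{Db/a},
\end{equation}
where $a, b \in P$ and all four subscripts are multichains.
Call a monomial {\em standard} if no initial monomial of a member of ${\mathcal G}$ divides it.
We claim that a standard monomial $u$ is determined by $\pi(u)$.

Let $u \ne 1$, and let $y_C$ be its smallest variable.
The type $i$ of $C$ is the least index such that $x_i$ divides $\pi(u)$.
List the elements of $\pi(u)$ that lie in $N_i[x_i]$, with multiplicity, in increasing order for $\prec_i$.
Then {\em $C$ is the product of the first $d$ terms of this list}.
Indeed, otherwise there are a variable $y_D$ dividing $u/y_C$, an element $a$ of $D$ in $N_i[x_i]$, and an element $b$ of $C$, such that $a \prec_i b$.
Exchange $a$ and $b$.
Since $N_i[x_i]$ is a clique and $b \ne x_i$, the monomial $Ca/b$ is a multichain of type $i$, and
$$
y_{Ca/b} < y_C \le y_D .
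$$
Since $D$ has type at least $i$, its elements lie in $N_i[a]$, hence in $N_i[b]$ by (\ref{order}).
So $Db/a$ is a multichain too.
Thus (\ref{exchange}) belongs to ${\mathcal G}$ and has the initial monomial $y_C y_D$, which divides $u$.
This is a contradiction.

Consequently $\pi(u)$ determines $C$.
As $u/y_C$ is standard with image $\pi(u)/C$, the claim follows by induction on the degree.

Finally, the remainder of any $f \in I_{\MP}$ on division by ${\mathcal G}$ lies in $\ker \pi$ and is a linear combination of standard monomials.
These have distinct images under $\pi$, so the remainder is zero.
Hence ${\mathcal G}$ is a Gr\"obner basis of $I_{\MP}$ for $<_{\rm rev}$.
\end{proof}

\section{Standard monomials and strongly chordal graphs}

We first illustrate the proof, and then apply it to graphs that need not come from posets.

\begin{Example}
Let $P$ have the maximal chains $x_4<x_3<x_5$, $x_4<x_1$ and $x_2<x_5$.
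The vertex $x_3$ is not simple in $G_P$, although its neighbors form a clique.
The labeling $x_1, \ldots, x_5$ has the required property, and each $\prec_i$ may be taken to be the order of the indices.
For $d=3$, the rule in the proof of Theorem \ref{main} turns the product
$(x_1^2x_4)(x_1x_4^2)(x_2x_5^2)(x_3^2x_5)$ into the standard factorization
$(x_1^3)(x_2x_5^2)(x_3^2x_4)(x_4^2x_5)$.
\end{Example}

\begin{Remark}
If $x_1, \ldots, x_n$ is a strong perfect elimination ordering, then the order of the indices satisfies (\ref{order}), and $<_{\rm rev}$ becomes the order used in \cite{OH}.
So the argument also recovers a quadratic Gr\"obner basis for that particular order.
\end{Remark}

For a finite simple graph $G$, let $\MG$ be the set of monomials of degree $d$ in the vertices whose supports are cliques.
A {\em sun} consists of a clique $v_1, \ldots, v_\ell$, where $\ell \ge 3$, and further vertices $s_1, \ldots, s_\ell$, where the neighbors of $s_i$ are exactly $v_i$ and $v_{i+1}$, with indices modulo $\ell$.
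Farber \cite{Farber} proved that three conditions on $G$ are equivalent: $G$ is strongly chordal; every nonempty induced subgraph of $G$ has a simple vertex; $G$ is chordal and has no induced sun.
With this result we obtain the following theorem, whose case $d=2$ is \cite[Theorem 2.2]{OH}.

\begin{Theorem}
\label{graphs}
For a finite simple graph $G$ and any fixed $d \ge 2$, the following are equivalent:
\begin{itemize}
\item[{\rm (i)}] $G$ is strongly chordal;
\item[{\rm (ii)}] there is a quadratic Gr\"obner basis of $I_{\MG}$;
\item[{\rm (iii)}] quadratic binomials generate $I_{\MG}$.
\end{itemize}
\end{Theorem}

\begin{proof}
In Section 1, transitivity served only to produce simple vertices.
Hence the proof of Theorem \ref{main} shows that (i) implies (ii), and that (iii) forces $G$ to be chordal.
Since (ii) implies (iii), it remains to exclude an induced sun under (iii).
A sun gives two different factorizations
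$$
\prod_{i=1}^{\ell} (s_i^{d-1} v_i) = \prod_{i=1}^{\ell} (s_i^{d-1} v_{i+1}).
$$
For $i \ne j$ the vertices $s_i$ and $s_j$ are nonadjacent, so a second factorization of $(s_i^{d-1} v_i)(s_j^{d-1} v_j)$ could only be $(s_i^{d-1} v_j)(s_j^{d-1} v_i)$.
This requires $j \equiv i+1$ and $i \equiv j+1 \pmod{\ell}$, which is impossible for $\ell \ge 3$.
Lemma \ref{rigid} now contradicts (iii).
\end{proof}

\end{document}
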